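\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4,enumitem,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tw}{\operatorname{Tw}}

\tikzset{port/.style={circle,draw,fill=white,inner sep=1.8pt},
 vert/.style={circle,fill,inner sep=2.6pt},
 dom/.style={line width=2.2pt},
 pair/.style={densely dotted,thick}}

\begin{document}
\title{Domino tilings of three-dimensional boxes:\\ flips and trits suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any two domino tilings of a three-dimensional box can be joined by a sequence of \emph{flips} and \emph{trits}, without refining or enlarging the box. This answers a question of Milet and Saldanha and proves a conjecture of Hartarsky, Lichev and Toninelli. The result holds for cylinders $\cD\times[0,N]$ over a larger class of disks, including all disks whose sides have even length, and at most $5|\cD|^2N$ moves are needed. It follows that the \emph{twist} of such a region is determined, up to a constant, by its behavior under the two moves, and that its values form an interval of integers.
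\end{abstract}

\section{Introduction}

A basic fact about domino tilings of a planar disk is that any two of them can be joined by \emph{flips}, each of which rotates a pair of parallel dominoes sharing a long side. The usual proof relies on height functions; see Thurston~\cite{Thurston} and Saldanha, Tomei, Casarin and Romualdo~\cite{STCR}.

In dimension three, where a domino is a $2\times1\times1$ brick, flips are not enough: the $3\times3\times2$ box already has tilings that admit no flip. Milet and Saldanha \cite{MS2,MS} therefore studied a second move, the \emph{trit}, which rearranges three mutually perpendicular dominoes inside a $2\times2\times2$ cube. The main theorem of \cite{MS} assigns to each tiling $t$ of a cylinder $\cD\times[0,N]$ over a disk an integer $\Tw(t)$, the \emph{twist}, which is preserved by flips and changed by $\pm1$ by trits. That theorem does not say which tilings can be joined by the two moves. All of them can if $N=2$ \cite{MS2}, but there are counterexamples with $N=3$ and $N=6$ over thin disks \cite[Section 8]{MS}. The case of boxes was left there as an open question.

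The question was taken up in \cite{FKMS} and \cite[Section 9]{CSW}, was stated as a conjecture by Hartarsky, Lichev and Toninelli \cite[Conjecture 1]{HLT}, and is listed as open in the survey \cite[Section 4]{KS}. Several partial answers are known. Freire, Klivans, Milet and Saldanha \cite{FKMS} proved that two tilings of a box can be joined after sufficiently many refinements, each of which cuts every cube into $125$ smaller ones. Saldanha \cite{Saldanha} obtained connectivity after the addition of sufficiently many floors of vertical dominoes, and de Marreiros \cite{Marreiros} extended this to many other bases. In both settings flips alone suffice when the twists agree. For the box itself, it is shown in \cite{HLT} that every tiling admits at least one flip or trit. As that paper points out, no family of local moves of bounded size was known to connect the tilings of all boxes.

In this paper we answer the question affirmatively. Call a lattice point $(x,y)$ even or odd according to the parity of $x+y$. A disk $\cD$, made of $|\cD|$ unit squares, is \emph{admissible} if it has as many black as white squares and one of the two parity classes contains no concave corner and at most two convex corners of $\cD$. Rectangles of even area are admissible, and so are all disks whose sides have even length.

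\begin{theo}\label{theo:main}
Let $\cR=\cD\times[0,N]$, where $\cD$ is an admissible disk and $N\ge1$. In particular, up to rotation, $\cR$ may be any box of even volume.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{item:connected} Any two tilings of $\cR$ can be joined by a sequence of at most $5|\cD|^2N$ flips and trits.
\item\label{item:unique} If a real function on the tilings of $\cR$ is preserved by flips and increases by $1$ under every positive trit, then it differs from $\Tw$ by a constant.
\item\label{item:interval} There is an integer $T\ge0$ such that the values of $\Tw$ on the tilings of $\cR$ are exactly $-T,-T+1,\dots,T$.
\end{enumerate}
\end{theo}

The conjecture in \cite{HLT} allows switching along any alternating cycle of length at most six, and so follows from item \ref{item:connected}. Item \ref{item:connected} also says that the Markov chain which performs random flips and trits in a box is irreducible. Item \ref{item:unique} is a converse to the first two items of \cite[Theorem 1]{MS}.

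The proof removes the vertical dominoes. Let $w_k$ be a suitably weighted count of the vertical dominoes crossing the plane $z=k$, so that $w_0=w_N=0$. We show that moves within the two floors adjacent to that plane can always achieve
\[ w_k\le \tfrac12\,(w_{k-1}+w_{k+1}). \]
Applying this repeatedly at a maximum of the sequence $(w_k)$, we reach a tiling with no vertical dominoes, and the planar theorem finishes the job. To obtain the inequality, we slide vertical dominoes along diagonals by trits until they meet in pairs. The possible meetings form a graph of maximum degree two, and the endpoints of its paths are accounted for by the dominoes crossing the planes $z=k\pm1$.

Some of the ingredients have appeared before. Superposing two floors is the starting point of \cite{MS2}, and we use the description of tilings by plugs from \cite{Saldanha}. A second difference of the numbers of vertical dominoes is used in \cite[Section 3]{HLT} to prove the existence of short alternating cycles. Our decomposition of the square grid into $2\times2$ blocks is the one familiar from domino shuffling and cellular graphs \cite{EKLP,Ciucu}.

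The paper is organized as follows. Section \ref{sec:defs} fixes notation and states the two known results that we use. In Section \ref{sec:blocks} we introduce blocks and weights and state the inequality precisely. Section \ref{sec:rays} describes the structure of two consecutive floors, and Section \ref{sec:removing} proves the inequality. Theorem \ref{theo:main} is deduced in Section \ref{sec:proof}. Section \ref{sec:examples} contains examples, a lower bound on the number of moves, and the questions that we leave open.

\section{Definitions and Notation}\label{sec:defs}

A \emph{square} is a set $[x,x+1]\times[y,y+1]$ with $x,y\in\ZZ$. Squares are colored black and white as in a checkerboard. Two squares are \emph{adjacent} if they share a side, and their union is then a \emph{planar domino}. A \emph{disk} $\cD$ is a finite union of squares which is homeomorphic to a closed disk. We write $a\in\cD$ if $a$ is one of these squares. A lattice point is a \emph{convex corner} of $\cD$ if it belongs to exactly one square of $\cD$, and a \emph{concave corner} if it belongs to exactly three. If it belongs to exactly two, they are adjacent, because $\cD$ is a disk.

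Let $\cR=\cD\times[0,N]$. For $1\le k\le N$, its $k$-th \emph{floor} is $\cD\times[k-1,k]$. A \emph{domino} of $\cR$ is either \emph{horizontal}, of the form $e\times[k-1,k]$ for a planar domino $e\subset\cD$, or \emph{vertical}, of the form $a\times[k-1,k+1]$ for a square $a\in\cD$. Here $k$ is an integer and the domino must lie in $\cR$. A \emph{tiling} is a set of dominoes with disjoint interiors whose union is $\cR$. It is \emph{flat} if it contains no vertical domino. For a tiling $t$, set
\[
V_k(t)=\{a : a\times[k-1,k+1]\in t\},\qquad M_k(t)=\{e : e\times[k-1,k]\in t\},
\]
where $a$ ranges over squares and $e$ over planar dominoes. The sets $V_k(t)$ are the \emph{plugs} of $t$, and $V_0(t)=V_N(t)=\emptyset$. For $1\le k\le N$, each square of $\cD$ satisfies exactly one of the following: it belongs to $V_{k-1}(t)$, it belongs to $V_k(t)$, or it lies in a unique member of $M_k(t)$.

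A \emph{flip} replaces two dominoes that fill a $2\times2\times1$ box, in any position, by the other two dominoes that fill it. Three disjoint, mutually perpendicular dominoes in a $2\times2\times2$ box cover all of it except two opposite unit cubes. A \emph{trit} replaces them by the other three dominoes with the same union. A \emph{move} is a flip or a trit. Moves are reversible. Each trit is \emph{positive} or \emph{negative} according to its handedness, and the reverse of a positive trit is negative; see \cite[Section 2]{MS}.

We quote two results. The first is needed only for items \ref{item:unique} and \ref{item:interval} of Theorem~\ref{theo:main}.

\begin{prop}[{\cite[Theorem 1 and Section 3]{MS}}]\label{prop:twist}
For every disk $\cD$, the twist is an integer-valued function on the tilings of $\cD\times[0,N]$. It is preserved by flips, increases by $1$ under a positive trit, and changes sign under the reflection $z\mapsto N-z$.
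\end{prop}

\begin{prop}[\cite{Thurston,STCR}]\label{prop:planar}
Any two tilings of a disk $\cD$ by planar dominoes can be joined by $\sum_p|g(p)|$ flips. Here $g$, their normalized difference of heights, is an integer-valued function on the lattice points $p$ of $\cD$ which vanishes on $\partial\cD$ and changes by at most $1$ along each side of a square of $\cD$.
\end{prop}

There are at most $|\cD|$ interior lattice points, and from each of them one reaches $\partial\cD$ in at most $|\cD|$ unit steps to the right. Hence $|\cD|^2$ flips always suffice in Proposition \ref{prop:planar}.

\section{Blocks and weights}\label{sec:blocks}

From now on $\cD$ is an admissible disk. Fix a parity class of lattice points which contains no concave corner and at most two convex corners of $\cD$. A \emph{block} is a $2\times2$ square in $\RR^2$ whose center is in this class.

Exactly two vertices of a square, opposite to each other, are in the chosen class. So is exactly one endpoint of the side shared by two adjacent squares. Therefore \emph{each square lies in exactly two blocks, and each planar domino lies in exactly one block.}

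A block containing exactly one square of $\cD$ is a \emph{dead end}, and that square is called \emph{special}.

\begin{lemma}\label{lemma:blocks}
A block which contains a square of $\cD$ and is not a dead end contains either exactly two squares of $\cD$, which are adjacent, or four. There are either no dead ends or exactly two, and in the latter case the two special squares have opposite colors.
\end{lemma}

\begin{proof}
The first claim holds because no block is centered at a concave corner. Dead ends are centered at convex corners, so there are at most two. Give black squares the value $1$ and white squares the value $-1$, and add the values of the squares of $\cD$ block by block. Each square is counted twice, so the total is $0$. By the first claim, blocks other than dead ends contribute $0$. The contributions of the dead ends must therefore cancel.
\end{proof}

For the rectangle $[0,L]\times[0,M]$ with $L$ even, take the odd class. There are no special squares if $M$ is even. If $M$ is odd, the special squares are the two upper corner squares. Thus the rectangle is admissible, and every box of even volume is a rotation of a cylinder over an admissible disk. A disk whose sides all have even length is, after a translation, a union of squares $[2i,2i+2]\times[2j,2j+2]$. It has as many black as white squares and all its corners are even, so it is admissible too.

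\begin{defin}
The \emph{weight} of a square $a\in\cD$ is $w(a)=1$ if $a$ is special, and $w(a)=2$ otherwise. For a set $X$ of squares, $w(X)=\sum_{a\in X}w(a)$.
\end{defin}

The following proposition is the heart of the paper. We prove it in Section~\ref{sec:removing}.

\begin{prop}\label{prop:average}
Let $t$ be a tiling of $\cD\times[0,N]$ and let $1\le k\le N-1$. A sequence of at most $2|\cD|$ moves, involving only dominoes contained in $\cD\times[k-1,k+1]$, takes $t$ to a tiling $t'$ such that
\[
w(V_k(t'))\le\frac{w(V_{k-1}(t))+w(V_{k+1}(t))}{2}.
\]
\end{prop}

Notice that such moves do not change any plug other than the $k$-th.

\section{The structure of two consecutive floors}\label{sec:rays}

In this section and the next we fix $k$ with $1\le k\le N-1$, and all moves take place in the slab $\cS=\cD\times[k-1,k+1]$. For the tiling $t$ under consideration, write
\[
P=V_{k-1}(t),\qquad V=V_k(t),\qquad Q=V_{k+1}(t),\qquad E=M_k(t)\cup M_{k+1}(t).
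\]
The set $V$ is disjoint from $P\cup Q$, but $P$ and $Q$ may intersect. We say that $t$ is \emph{reduced} if $M_k(t)\cap M_{k+1}(t)=\emptyset$ and no block contains more than two members of~$E$.

\begin{lemma}\label{lemma:reduce}
Any tiling can be taken to a reduced one by at most $|\cD|$ flips in $\cS$.
\end{lemma}

\begin{proof}
If a planar domino belongs to both $M_k(t)$ and $M_{k+1}(t)$, a flip turns the two corresponding horizontal dominoes into vertical ones. This adds two squares to $V$.

Suppose that there is no such planar domino, but that some block contains three members of $E$. Two of them come from the same floor and thus fill the block. The third comes from the other floor, and is one of the two remaining planar dominoes in the block. Flipping the first two produces a common member of $M_k$ and $M_{k+1}$, and we proceed as before.

So whenever the tiling is not reduced, at most two flips increase $|V|$ by $2$. Since $|V|\le|\cD|$, the result follows.
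\end{proof}

For the rest of this section, assume that $t$ is reduced. The \emph{degree} of a square of $\cD$ is the number of members of $E$ containing it. The degree is $0$ on $V$ and on $P\cap Q$, it is $1$ on the squares belonging to exactly one of $P$ and $Q$, and it is $2$ outside $P\cup Q\cup V$.

\begin{defin}
A \emph{port} is a pair $(a,B)$, where $B$ is a block and $a\in\cD$ is a square of $B$ which lies in no member of $E$ contained in $B$. We say that the port is \emph{at} $a$ and \emph{in} $B$.
\end{defin}

A block is a \emph{bend} if it contains two members of $E$ which share a square $d$. A bend contains four squares of $\cD$, by Lemma \ref{lemma:blocks}, and no further member of $E$, since $t$ is reduced. Hence it has exactly one port, at the square $a$ diagonally opposite to $d$. We call $a$ the \emph{entrance} and $d$ the \emph{exit} of the bend. A dead end also has exactly one port.

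\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\begin{scope}
\draw[gray] (0,0) grid (1,1);
\node[port] at (.5,.5) {};
\node at (.7,-.6) {\footnotesize dead end};
\end{scope}
\begin{scope}[shift={(3,0)}]
\draw[gray] (0,0) grid (2,1);
\draw[pair] (.5,.5)--(1.5,.5);
\node[port] at (.5,.5) {}; \node[port] at (1.5,.5) {};
\end{scope}
\begin{scope}[shift={(6,0)}]
\draw[gray] (0,0) grid (2,1);
\draw[dom] (.5,.5)--(1.5,.5);
\end{scope}
\begin{scope}[shift={(9,0)}]
\draw[gray] (0,0) grid (2,2);
\draw[pair] (.5,.5)--(1.5,.5); \draw[pair] (.5,1.5)--(1.5,1.5);
\node[port] at (.5,.5) {}; \node[port] at (1.5,.5) {};
\node[port] at (.5,1.5) {}; \node[port] at (1.5,1.5) {};
\end{scope}
\begin{scope}[shift={(12,0)}]
\draw[gray] (0,0) grid (2,2);
\draw[pair] (.5,.5)--(1.5,.5); \draw[dom] (.5,1.5)--(1.5,1.5);
\node[port] at (.5,.5) {}; \node[port] at (1.5,.5) {};
\end{scope}
\begin{scope}[shift={(15,0)}]
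\draw[gray] (0,0) grid (2,2);
\draw[dom] (.5,.5)--(1.5,.5); \draw[dom] (.5,1.5)--(1.5,1.5);
\end{scope}
\begin{scope}[shift={(18,0)}]
\draw[gray] (0,0) grid (2,2);
\draw[dom] (1.5,.5)--(1.5,1.5)--(.5,1.5);
\node[port] at (.5,.5) {};
\node at (1,-.6) {\footnotesize bend};
\end{scope}
\end{tikzpicture}
\caption{The possible blocks of a reduced tiling, up to rotation. Only squares of $\cD$ are drawn. Thick segments are members of $E$, circles are ports, and dotted segments join partners.}
\label{fig:blocks}
\end{figure}

\begin{lemma}\label{lemma:partners}
In a block which is neither a bend nor a dead end, the ports can be partitioned into pairs so that the squares of each pair are adjacent.
\end{lemma}

\begin{proof}
See Figure \ref{fig:blocks}. If the block contains two squares of $\cD$, they form a planar domino. There are no ports if this domino is in $E$, and there is a port at each of the two squares if it is not. If the block contains four squares of $\cD$, it contains no member of $E$, one member, or two disjoint members. Accordingly, there are four ports, two ports at adjacent squares, or no ports.
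\end{proof}

Fix such a partition in each of these blocks, and call the two ports of a pair \emph{partners}.

Let $B$ be a bend with entrance $a$ and exit $d$, and let $B'$ be the other block containing $d$. Both members of $E$ that contain $d$ lie in $B$, so $(d,B')$ is a port. We call it the \emph{successor} of $(a,B)$. Ports which are not in bends have no successor. A \emph{ray} is a maximal sequence of ports
\[ (a_0,B_0),\ (a_1,B_1),\ \dots,\ (a_r,B_r),\qquad r\ge0, \]
each of which, after the first, is the successor of the previous one. The square $a_0$ is the \emph{root} of the ray, and $a_r$ is its \emph{tip}.

\begin{lemma}\label{lemma:rays}
Every port belongs to exactly one ray, and the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item All squares of a ray have the same color.
\item A port is the first port of its ray if and only if its square is in $P\cup Q\cup V$.
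\item The last port of a ray either is in a dead end or has a partner, and this partner is the last port of another ray.
\end{enumerate}
\end{lemma}

\begin{proof}
For a port $(a,B)$, let $u\in\{(\pm1,\pm1)\}$ be twice the vector from the center of $a$ to the center of $B$. The successor, if it exists, is $(a+u,B+u)$, and it has the same vector $u$. Thus a sequence of successors moves along a diagonal in a fixed direction. It preserves colors and cannot repeat a port.

If $(d,B')$ is a successor, then $d$ has degree $2$, and the predecessor must be the unique port in the other block $B$ containing $d$. Conversely, let $(d,B')$ be a port such that $d$ has degree $2$. Neither of the two members of $E$ containing $d$ lies in $B'$, so both lie in $B$. Hence $B$ is a bend with exit $d$, and $(d,B')$ is a successor. This proves that the rays partition the ports, and also proves (i) and (ii).

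Finally, the last ports of rays are exactly the ports which are not in bends, so (iii) follows from Lemma \ref{lemma:partners}.
\end{proof}

Two rays are \emph{mates} if their last ports are partners. Thus every ray either ends in a dead end or has exactly one mate. Mates have adjacent tips, and so their roots have opposite colors.

\begin{lemma}\label{lemma:count}
Each square of $V$ is the root of exactly two rays. The number $h$ of rays which are rooted in $P\cup Q$ and have a mate satisfies
\[ h\le \frac{w(P)+w(Q)}{2}. \]
\end{lemma}

\begin{proof}
A square of degree $0$ has two ports, and each begins a ray by Lemma \ref{lemma:rays}. This gives the first claim.

A square $a\in P\cap Q$ is also the root of two rays. If $a$ is special, one of them consists of a single port in a dead end and has no mate. So $a$ contributes at most $w(a)$ to $h$.

A square $a$ in exactly one of $P$ and $Q$ has degree $1$. It has exactly one port, in the block not containing its member of $E$. If $a$ is special, that block is the dead end, and the ray has no mate. So $a$ contributes at most $w(a)/2$ to $h$. Summing over $P\cup Q$ gives the bound.
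\end{proof}

\section{Removing vertical dominoes}\label{sec:removing}

We keep the notation of Section \ref{sec:rays}. Rays, bends and ports always refer to the reduced tiling $t$, even after moves have been performed. The \emph{vertical domino over} a square $a$ means $a\times[k-1,k+1]$. The next lemma shows that rays are tracks along which these dominoes can slide without interfering with one another.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[gray] (0,0) grid (2,2);
\draw[dom] (1.5,.5)--(1.5,1.5);
\draw[dom,dashed] (1.5,1.5)--(.5,1.5);
\node[vert] at (.5,.5) {};
\node at (-.3,.3) {$a$}; \node at (2.3,.3) {$b$};
\node at (-.3,1.7) {$c$}; \node at (2.3,1.7) {$d$};
\draw[->,thick] (3.3,1)--(4.7,1);
\begin{scope}[shift={(6,0)}]
\draw[gray] (0,0) grid (2,2);
\draw[dom] (.5,.5)--(1.5,.5);
\draw[dom,dashed] (.5,.5)--(.5,1.5);
\node[vert] at (1.5,1.5) {};
\node at (-.3,.3) {$a$}; \node at (2.3,.3) {$b$};
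\node at (-.3,1.7) {$c$}; \node at (2.3,1.7) {$d$};
\end{scope}
\end{tikzpicture}
\caption{A trit carries a vertical domino (the dot) from the entrance to the exit of a bend. Solid segments are in floor $k$, dashed ones in floor $k+1$.}
\label{fig:slide}
\end{figure}

\begin{lemma}\label{lemma:slide}
Choose a family of rays with distinct roots, all in $V$. By at most $|\cD|/2$ trits in $\cS$, we can carry the vertical domino over the root of each chosen ray to its tip, leaving all other vertical dominoes in place.
\end{lemma}

\begin{proof}
Consider a bend $B$ with entrance $a$ and exit $d$. Its two members of $E$ overlap, so they come from different floors. Name the other two squares of $B$ so that $b\cup d\in M_k(t)$ and $c\cup d\in M_{k+1}(t)$. Suppose that a tiling contains these two horizontal dominoes and the vertical domino over $a$. The three are mutually perpendicular and lie in $B\times[k-1,k+1]$. A trit replaces them by $a\cup b$ in floor $k$, $a\cup c$ in floor $k+1$, and the vertical domino over $d$ (see Figure \ref{fig:slide}). This trit moves just one vertical domino, and changes no horizontal domino whose projection lies in another block.

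Treat the chosen rays one at a time. For a ray $(a_0,B_0),\dots,(a_r,B_r)$, perform the above trit in $B_0,\dots,B_{r-1}$, in this order. We check that each trit is available when its turn comes. A bend has only one port, so it occurs at most once in the whole procedure. Since each planar domino lies in only one block, the two horizontal dominoes of $B_i$ have not yet been touched. The vertical domino over $a_0$ has not been moved by earlier rays, because the roots are distinct. For $i>0$, the previous trit has just brought it to $a_i$.

Each bend contains four squares of $\cD$ and each square lies in two blocks. So there are at most $|\cD|/2$ bends, and at most that many trits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
By Lemma \ref{lemma:reduce}, after at most $|\cD|$ flips we may assume that $t$ is reduced. These flips do not change $P$ or $Q$.

Let $\Gamma$ be the multigraph with vertex set $V$ which has, for each pair of mates both rooted in $V$, an edge joining their roots. Edges join squares of opposite colors, and by Lemma \ref{lemma:count} every vertex has at most two edges. Hence each component of $\Gamma$ is an even cycle, possibly of length two, or a path, possibly with a single vertex.

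Call a ray rooted in $V$ \emph{loose} if it does not give rise to an edge. Each path component has exactly two loose rays, one at each end; for an isolated vertex, both are rooted at that vertex. A loose ray either ends in a dead end or is the mate of a ray rooted in $P\cup Q$.

In each component with an even number of vertices, choose a perfect matching. The remaining components are paths with an odd number of vertices. The two ends of such a path have the same color, and so do the tips of its two loose rays. Each dead end has only one port, and the two dead ends, if present, are at squares of opposite colors. Therefore at most one of the two loose rays ends in a dead end. There are two cases.
\begin{enumerate}[label=(\alph*)]
\item One loose ray ends in a dead end. Leave its root unmatched, and match the other vertices of the path.
\item Neither loose ray ends in a dead end. Leave either end of the path unmatched, and match the other vertices.
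\end{enumerate}
Let $n_a$ and $n_b$ be the numbers of paths of these two kinds. A path of kind (a) has one loose ray whose mate is rooted in $P\cup Q$, and a path of kind (b) has two. Distinct rays have distinct mates, so
\begin{equation}\label{eq:paths}
n_a+2n_b\le h .
\end{equation}

For each edge of the matching, choose the two rays which define it. For each path of kind (a), choose also the loose ray which ends in a dead end. The chosen rays have distinct roots, so we may apply Lemma \ref{lemma:slide}. Afterwards, for each edge of the matching, the two corresponding vertical dominoes stand over adjacent squares, and a flip turns them into horizontal dominoes. Perform these flips, of which there are at most $|\cD|/2$, and call the resulting tiling $t'$. We have used at most $2|\cD|$ moves in all.

The plug $V_k(t')$ contains one square for each path of kind (a) or (b). In case (a) that square is special, and has weight $1$. In case (b) it has weight at most $2$. By \eqref{eq:paths} and Lemma \ref{lemma:count},
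\[
w(V_k(t'))\le n_a+2n_b\le h\le\frac{w(P)+w(Q)}{2}. \qedhere
\]
\end{proof}

\section{Flat tilings and proof of Theorem \ref{theo:main}}\label{sec:proof}

\begin{prop}\label{prop:flat}
If $\cD$ is admissible, every tiling of $\cD\times[0,N]$ can be taken to a flat tiling by at most $2|\cD|^2N$ moves.
\end{prop}

\begin{proof}
For a tiling $t$, put $w_k=w(V_k(t))$ and $W(t)=\sum_{k=0}^N w_k$. There are $|\cD|N/2$ dominoes and weights are at most $2$, so $0\le W(t)\le|\cD|N$. Also, $W(t)=0$ exactly when $t$ is flat.

Suppose $W(t)>0$, and let $k$ be the smallest index at which $w_k$ is maximal. Since $w_0=w_N=0$, we have $1\le k\le N-1$. Moreover $w_{k-1}<w_k$ and $w_{k+1}\le w_k$. By Proposition \ref{prop:average}, at most $2|\cD|$ moves lead to a tiling $t'$ with
\[ w(V_k(t'))\le\tfrac12(w_{k-1}+w_{k+1})<w_k \]
and with all other plugs unchanged. Thus the integer $W$ has decreased, and after at most $|\cD|N$ such steps the tiling is flat.
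\end{proof}

Applied to the tiling of $\cD\times[0,2]$ by vertical dominoes, Proposition \ref{prop:flat} shows that $\cD$ has a planar tiling. So $\cD\times[0,N]$ has a tiling for every $N$.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Given two tilings, take both to flat ones by Proposition \ref{prop:flat}. A flat tiling is a list of $N$ planar tilings of $\cD$. By Proposition \ref{prop:planar}, two flat tilings can be joined, floor by floor, by at most $|\cD|^2N$ flips. The total number of moves is at most $2\cdot2|\cD|^2N+|\cD|^2N$, which proves \ref{item:connected}.

If $F$ is a function as in \ref{item:unique}, then by Proposition \ref{prop:twist} the difference $F-\Tw$ is preserved by every move. By \ref{item:connected} it is constant.

Finally, let $T$ be the largest value of the twist. By Proposition \ref{prop:twist} the smallest value is $-T$. Join a tiling of twist $-T$ to one of twist $T$ by moves. The twist changes by at most $1$ at each step, so it takes every integer value in between. This proves~\ref{item:interval}.
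\end{proof}

For boxes, item \ref{item:connected} can also be obtained without Proposition \ref{prop:planar}. If $L$ is even, each floor $[0,L]\times[0,M]\times[k-1,k]$ is a rotated cylinder of height $M$ over the admissible strip $[0,L]\times[0,1]$. This cylinder has only one flat tiling and no room for a trit. So Proposition \ref{prop:flat} joins any two of its tilings by flips.

\section{Examples and counterexamples}\label{sec:examples}

We first follow the construction on a tiling that admits no flip. Let $\cD=[0,3]\times[0,2]$ and $N=3$. From left to right, name the squares of the lower row $a,b,c$ and those of the upper row $d,e,f$. Take
\[
M_1=\{ab,ef\},\quad V_1=\{c,d\},\quad M_2=\{be\},\quad V_2=\{a,f\},\quad M_3=\{bc,de\}.
\]
With the even class, the blocks meet $\cD$ in $abde$, $bc$, $cf$, $ef$, $a$ and $d$. For $k=1$ the tiling is reduced, and $abde$ is a bend with entrance $d$ and exit $b$. The ray rooted at $d$ with tip $b$ is the mate of a ray rooted at $c$, so $\Gamma$ is a single edge. One trit carries the vertical domino from $d$ to $b$, and one flip then empties $V_1$.

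The weights cannot be replaced by a plain count. Let $\cD$ be a strip of four squares $a,b,c,d$, and consider the tiling of $\cD\times[0,4]$ with $V_1=V_3=\{a,d\}$ and $V_2=\{b,c\}$. No move is possible within the first two floors, although $|V_1|>\frac12(|V_0|+|V_2|)$. The weights of the five plugs are $0,2,4,2,0$, so the bound in Proposition \ref{prop:average} is attained for $k=1$.

Some hypothesis on the region is necessary. The cylinders in \cite[Section 8]{MS} show that item \ref{item:connected} of Theorem \ref{theo:main} fails for arbitrary disks, and \cite{FKMS} exhibits a tiling of the $8\times8\times4$ torus which admits no move at all. We do not determine all the disks for which the conclusion holds, and we do not treat boxes of dimension four or more.

Concerning the number of moves, the pyramid tilings, used in \cite{HLT} to bound diameters from below, give the following estimate.

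\begin{prop}\label{prop:diameter}
Let $n$ be even, and let $\delta$ be the diameter, under flips and trits, of the space of tilings of the $n\times n\times N$ box. Then
\[ \tfrac16\,n(n^2-1)N\le\delta\le5n^3N^2. \]
\end{prop}

\begin{proof}
For the upper bound, apply Theorem \ref{theo:main} with an $n\times N$ face as the base.

For the lower bound, place the box as $[0,n]^2\times[0,N]$ and color its unit cubes alternately black and white. Represent each domino by the segment from the center of its white cube to the center of its black cube. Let $\Phi(t)$ be the sum of $\int x\,dy$ over the segments of $t$. In a move, the new segments and the reversed old ones form a closed curve. Its projection on the $xy$ plane either bounds a unit square or is contained in a line. Hence a move changes $\Phi$ by at most $1$.

Each floor is a union of $n/2$ concentric rings of width one. The centers of the cubes in the $j$-th ring lie on a closed curve enclosing area $(2j-1)^2$. So the two tilings of this ring make contributions to $\Phi$ that differ by $(2j-1)^2$. Choosing the larger contribution in every ring, and then the smaller, we obtain two tilings whose values of $\Phi$ differ by $N\sum_{j=1}^{n/2}(2j-1)^2=\frac16n(n^2-1)N$.
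\end{proof}

For fixed $N$ the diameter is therefore of order exactly $n^3$. For the $n\times n\times n$ box it lies between constant multiples of $n^4$ and $n^5$, and its exact order remains open.

\end{document}
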